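\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Tiling, spectrality and periodicity near convex sets}
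\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuglede's conjecture and the periodic tiling conjecture are theorems for convex bodies, and both fail for connected sets. We prove that they remain true under small measurable perturbations of most convex bodies, in every dimension. The perturbed set may be disconnected, unbounded or fractal.

(a) Let $K\subset\RR^d$ be a convex body other than a parallelohedron with a belt of four facets. If $\Omega$ is close enough to $K$, then every spectrum and every tiling set of $\Omega$ is a translated lattice. In particular both conjectures hold for $\Omega$.

(b) Counterexamples to each direction of Fuglede's conjecture accumulate at every product of two parallelohedra. In dimensions two and three we determine exactly the convex bodies near which that conjecture holds: all except the prisms that tile.

(c) Both conjectures hold on an open family of sets whose closure contains every lattice tile of finite first moment.
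\end{abstract}

\keywords{Tiling. Spectral sets. Parallelohedra. Stability}
\subjclass[2020]{42B10, 52C22, 52C23}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{How much convexity is needed?}

Greenfeld and Kolountzakis \cite{GK} showed that connectedness rescues neither the periodic tiling conjecture nor Fuglede's conjecture, whereas convexity rescues both. They asked for weaker hypotheses under which the conjectures survive in all dimensions \cite[Section 5]{GK}.

Here we give such a hypothesis, and it involves no regularity: the set need only be \emph{close} to a convex body that is not too degenerate. A perturbation of tiny measure can carry arbitrarily complicated structure, and near a cube it can carry the known obstructions to both conjectures. We show that this is caused by the freedom to slide part of a tiling against the rest. Where the tiling and the spectrum are unique, no small perturbation produces anything but lattices.

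\subsection{Tilings and periodicity}

Throughout, $d\ge2$ and $\Omega\subset\RR^d$ is measurable, of finite positive measure. A set $A\subset\RR^d$ is a \emph{tiling set} of $\Omega$ if almost every point lies in exactly one translate $\Omega+a$, $a\in A$. We then call $\Omega$ a \emph{tile}, and a \emph{lattice tile} if $A$ can be taken to be a lattice. Lattices always have full rank, and $A$ is \emph{periodic} if it is invariant under a lattice.

\begin{conjecture}[The periodic tiling conjecture \cite{LW}]\label{ptc}
Every tile has a periodic tiling set.
\end{conjecture}

Greenfeld and Tao \cite{GT} disproved this in high dimensions, and connected counterexamples followed in \cite{GK}. It is now known to fail in dimension three \cite{OAI}, where tiling by one connected polycube is even undecidable \cite{DL}.

For convex bodies it is a theorem of Venkov \cite{V} and McMullen \cite{M}, which we recall. Up to translation, a convex tile is a polytope $K=-K$ with centrally symmetric facets, called a \emph{parallelohedron}. The \emph{facet vector} of a facet is twice its center. The facet vectors generate a lattice, \emph{the lattice of $K$}, which is a tiling set. The projection of $K$ along any $(d-2)$-face is a parallelogram or a hexagon. The facets that project onto its sides form a \emph{$4$-belt} or a \emph{$6$-belt}, respectively.

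\subsection{Tiling and spectrality}

A set $\Lambda\subset\RR^d$ is a \emph{spectrum} of $\Omega$ if the functions $e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(\Omega)$. In that case $\Omega$ is \emph{spectral}.

\begin{conjecture}[Fuglede's conjecture \cite{Fu}]\label{fug}
A set is spectral if and only if it is a tile.
\end{conjecture}

The first counterexample is due to Tao \cite{T}, and non-spectral tiles were found in \cite{KM}. Both implications fail for connected sets \cite{GK}, and Zhang \cite{Z} recently showed that both fail in the plane. For convex bodies the conjecture was proved by Lev and Matolcsi \cite{LM}, after work in dimensions two and three \cite{IKT,GL17}.

Fuglede proved that a lattice $L$ is a tiling set if and only if its dual $L^*$ is a spectrum. This suggests a property that implies both conjectures at once.

\begin{definition}
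A set is \emph{of lattice type} if each of its tiling sets and each of its spectra, if there are any, is a translate of a lattice.
\end{definition}

For a set of lattice type, being spectral, being a tile and being a lattice tile are equivalent.

\subsection{Sets near a convex body}

Let $\cM$ be the space of sets $\Omega$ with $0<\int_\Omega(1+|x|)\,dx<\infty$, modulo null sets, with the metric
$$\rho(\Omega,\Omega')=\int_{\Omega\triangle\Omega'}(1+|x|)\,dx .$$
On subsets of a fixed ball this is equivalent to the measure of the symmetric difference.

\begin{theorem}\label{main:convex}
Let $K\subset\RR^d$ be a convex body such that either
\begin{enumerate}
\item $K$ is not a tile; or
\item $K$ is a parallelohedron whose lattice is generated by the facet vectors of those facets that lie in no $4$-belt.
\end{enumerate}
Then there is $\varepsilon>0$ such that every $\Omega$ with $\rho(\Omega,K)<\varepsilon$ is of lattice type. In particular, Conjectures \ref{ptc} and \ref{fug} hold for all such $\Omega$.
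\end{theorem}

Case (i) follows from \cite{LM} by compactness, and the substance is in case (ii). That case includes every parallelohedron without $4$-belts, and so the Voronoi cell of a generic lattice in any dimension. There the neighborhood contains tiles with arbitrarily many components and with arbitrarily rough boundary.

Some restriction on $K$ is necessary. By a \emph{product} we mean a sum $P_1+P_2$ of parallelohedra lying in complementary non-zero subspaces.

\begin{theorem}\label{main:product}
Every neighborhood in $\cM$ of a product $P_1+P_2$ contains:
\begin{enumerate}
\item a tile that is not spectral;
\item a spectral set that is not a tile;
\item if $\dim P_1\ge3$, a tile with no periodic tiling set.
\end{enumerate}
These sets can be taken to be finite unions of polytopes.
\end{theorem}

In low dimensions the two theorems cover all convex bodies.

\begin{corollary}\label{cor:low}
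For a convex body $K$ in $\RR^2$ or $\RR^3$ the following are equivalent:
\begin{enumerate}
\item all sets near $K$ are of lattice type;
\item all spectral sets near $K$ are tiles;
\item all tiles near $K$ are spectral;
\item $K$ is not a parallelogram, a parallelepiped, or a prism over a centrally symmetric hexagon.
\end{enumerate}
\end{corollary}

The closest earlier result we know is due to Kolountzakis and {\L}aba \cite{KL}. They proved Conjecture \ref{fug} for sets of measure one in an interval of length less than $3/2$. They also proved that a planar tile squeezed between two nearly equal concentric squares is a lattice tile. Theorem \ref{main:product} shows that the squeezing cannot be replaced by closeness in measure.

\subsection{Sets near a lattice tile}

Theorem \ref{main:convex} comes from a stability theorem in which convexity plays no part. Call a bounded set \emph{rigid} if, for some lattice $L$, its tiling sets are exactly the translates of $L$ and its spectra are exactly the translates of $L^*$.

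\begin{theorem}\label{main:stable}
Every rigid set has a neighborhood in $\cM$ that consists of sets of lattice type.
\end{theorem}

Compactness alone shows only that a tiling set or spectrum of a nearby set looks like a lattice in each large ball. It could still be a slowly and aperiodically distorted one. We exclude this by showing that its increments solve a small perturbation of an elliptic system, and are therefore constant. The argument is in the spirit of Korn's inequality and of the Cauchy--Born rule for mass--spring lattices \cite{FT}. The new point is that, for tilings and for spectra alike, a failure of ellipticity produces a second tiling.

Rigid sets are plentiful, which gives the following.

\begin{theorem}\label{main:generic}
There is an open set $\mathcal U\subset\cM$ such that:
\begin{enumerate}
\item Conjectures \ref{ptc} and \ref{fug} hold for every $\Omega\in\mathcal U$;
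\item the lattice tiles in $\mathcal U$ are dense among all lattice tiles in $\cM$.
\end{enumerate}
\end{theorem}

Theorems \ref{main:stable}, \ref{main:convex}, \ref{main:generic} and \ref{main:product} are proved in Sections \ref{sec:stable}, \ref{sec:convex}, \ref{sec:generic} and \ref{sec:product}, respectively. The constant $\varepsilon$ is not explicit. For $d\ge4$ some parallelohedra are covered by neither Theorem \ref{main:convex} nor Theorem \ref{main:product}; see Section \ref{sec:open}.

\subsection{Notation and preliminaries}
We use the following notation.
\begin{itemize}
\item $|\cdot|$ is Lebesgue measure, cardinality, or the Euclidean or operator norm.
\item $\ft f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$ and $\delta_A=\sum_{a\in A}\delta_a$.
\item $e_1,\dots,e_d$ is the standard basis. For a function $v$ on $\ZZ^d$ we put $\nabla v_m=(v_{m+e_i}-v_m)_{i=1}^d$.
\end{itemize}

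Recall that $\Lambda$ is a spectrum of $\Omega$ if and only if $|\ft{\one_\Omega}|^2*\delta_\Lambda=|\Omega|^2$ a.e.\ \cite[Section 3.1]{K04}. We say that $A_j\to A$ \emph{weakly} if $\delta_{A_j}\to\delta_A$ against compactly supported continuous functions. Every uniformly separated sequence of sets has a weakly convergent subsequence. The next lemma is standard; compare \cite[Section 3]{GL16}.

\begin{lemma}\label{lm:limit}
Suppose $|\Omega_j\triangle\Omega_0|\to0$, and let $A_j$ be a tiling set (respectively, a spectrum) of $\Omega_j$. Then the $A_j$ are uniformly separated for large $j$, and every weak limit point of them is a tiling set (respectively, a spectrum) of $\Omega_0$.
\end{lemma}

\begin{proof}
Non-zero differences of points of $A_j$ are zeros of $t\mapsto|\Omega_j\cap(\Omega_j+t)|$, respectively of $\ft{\one_{\Omega_j}}$. These functions converge uniformly to a continuous function that is non-zero at the origin. This gives the separation.

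Put $f_j=\one_{\Omega_j}$, respectively $f_j=|\Omega_j|^{-2}|\ft{\one_{\Omega_j}}|^2$. Then $f_j*\delta_{A_j}=1$ and $f_j\to f_0$ in $L^1$. If $A_j\to A$ and $\phi\in C_c(\RR^d)$, then $\phi*\delta_{A_j}\to\phi*\delta_A$ boundedly and pointwise. So $f_0*\phi*\delta_A=\int\phi$ for all $\phi$, and hence $f_0*\delta_A=1$.
\end{proof}

\section{Stability of lattice tilings and spectra}\label{sec:stable}

In this section $\Omega_0$ is rigid. A linear change of variables alters $\rho$ by a bounded factor, so we may assume $L=L^*=\ZZ^d$. For almost every $x$, let $N(x)$ be the unique $n\in\ZZ^d$ with $x\in\Omega_0+n$.

\subsection{Labelling the points}

\begin{lemma}\label{lm:label}
Let $0<\delta<1/(10\sqrt d)$. If $|\Omega\triangle\Omega_0|$ is small enough, then every tiling set and every spectrum $A$ of $\Omega$ can be listed without repetition as $\{a_n\}_{n\in\ZZ^d}$ so that
\begin{equation}\label{eq:label}
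|a_{n+e_i}-a_n-e_i|\le\delta\qquad(n\in\ZZ^d,\ 1\le i\le d).
\end{equation}
Moreover, $|a_n-a_m|\ge|n-m|/2$, and every point of $\RR^d$ is within $2\sqrt d$ of $A$.
\end{lemma}

\begin{proof}
Put $R=10d$. By rigidity and Lemma \ref{lm:limit}, applied to the sets $A-a$, the following holds for all $a\in A$ once $|\Omega\triangle\Omega_0|$ is small. For each $n\in\ZZ^d$ with $|n|\le R$ there is exactly one point $T_na\in A$ within $\delta$ of $a+n$, and every point of $A$ within $R-1$ of $a$ arises in this way.

Since $3\delta<1$, we have $T_nT_{n'}=T_{n+n'}$ whenever $|n|,|n'|,|n+n'|\le R-2$. So the $T_{e_i}$ are commuting bijections of $A$. Fix $a_0\in A$ and put $a_n=T_{e_1}^{n_1}\cdots T_{e_d}^{n_d}a_0$. Then \eqref{eq:label} holds, and therefore $|a_n-a_m-(n-m)|\le\sqrt d\,\delta|n-m|$. This gives the lower bound and the absence of repetitions.

If $|x-a_m|\ge2\sqrt d$, then by \eqref{eq:label} one of the points $a_{m\pm e_i}$ is strictly closer to $x$. Hence every $x$ is within $2\sqrt d$ of some $a_m$. If $x\in A$, it follows that $x=T_na_m=a_{m+n}$ for some $n$.
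\end{proof}

\subsection{A Liouville theorem}

Let $(G_n)_{n\in\ZZ^d}$ be complex $r\times d$ matrices, all but finitely many of them zero. Put
$$\sigma(\xi)=\sum_nG_n\,(e^{2\pi in\cdot\xi}-1).$$
We call $(G_n)$ \emph{elliptic} if, for some $c_0>0$,
$$|\sigma(\xi)u|\ge c_0\dist(\xi,\ZZ^d)\,|u|\qquad(\xi\in\RR^d,\ u\in\CC^d).$$
Fix $p=2d$.

\begin{lemma}\label{lm:liouville}
If $(G_n)$ is elliptic, there is $\eta>0$ with the following property. Let $E_{m,n}$ be $r\times d$ matrices such that
\begin{equation}\label{eq:small}
\Bigl\|\sum_n|E_{m,n}|\,|v_{m+n}-v_m|\Bigr\|_{\ell^p(m)}\le\eta\|\nabla v\|_p
\end{equation}
for all finitely supported $v\colon\ZZ^d\to\CC^d$. Then every bounded solution $w\colon\ZZ^d\to\CC^d$ of
\begin{equation}\label{eq:system}
\sum_n(G_n+E_{m,n})(w_{m+n}-w_m)=0\qquad(m\in\ZZ^d)
\end{equation}
is constant.
\end{lemma}

\begin{proof}
The matrix function $\mu_j=(e^{2\pi i\xi_j}-1)(\sigma^*\sigma)^{-1}\sigma^*$ is periodic and smooth off $\ZZ^d$. By ellipticity, $|\partial^\alpha\mu_j(\xi)|\le C_\alpha\dist(\xi,\ZZ^d)^{-|\alpha|}$. So $\mu_j$ is a smooth periodic function plus the periodization of a Mikhlin multiplier supported near the origin. It is therefore a multiplier on $\ell^p(\ZZ^d)$, by Mikhlin's theorem and \cite[Proposition 2.1]{MSW}. Since $\mu_j\sigma=(e^{2\pi i\xi_j}-1)I$, every finitely supported $v$ satisfies
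$$\|\nabla v\|_p\le C\Bigl\|\sum_nG_n(v_{m+n}-v_m)\Bigr\|_{\ell^p(m)}.$$
For $\eta=1/(2C)$ the same inequality holds with $G_n+E_{m,n}$ in place of $G_n$ and $2C$ in place of $C$.

Let $\chi_m=\psi(m/R)$, where $\psi\in C_c^\infty(\RR^d)$ equals $1$ near the origin, and take $v=\chi w$. By \eqref{eq:system},
$$\sum_n(G_n+E_{m,n})(v_{m+n}-v_m)=\sum_n(G_n+E_{m,n})\,w_{m+n}\,(\chi_{m+n}-\chi_m).$$
Applying \eqref{eq:small} to $\chi e_1$, we obtain
$$\|\nabla(\chi w)\|_p\le C'\|w\|_\infty\|\nabla\chi\|_p\le C''R^{d/p-1}.$$
Letting $R\to\infty$ gives $\nabla w=0$.
\end{proof}

\subsection{The linearized equations are elliptic}

We use the uniqueness of the tiling in the following form.

\begin{lemma}\label{lm:slide}
Let $L_0$ be a proper subgroup of $\ZZ^d$. If $\Omega_0+L_0$ is invariant, up to a null set, under translation by $t$, then $t\in\ZZ^d$.
\end{lemma}

\begin{proof}
Otherwise $(L_0+t)\cup(\ZZ^d\setminus L_0)$ is a tiling set that is not a translate of $\ZZ^d$.
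\end{proof}

\begin{lemma}\label{lm:elliptic}
Write $F_0=\ft{\one_{\Omega_0}}$.
\begin{enumerate}
\item There is $\phi\in C_c^\infty(\RR^d,\CC^r)$, for some $r$, such that the Jacobian matrices $G_n=D(\one_{\Omega_0}*\phi)(-n)$ form an elliptic family.
\item There are $k_1,\dots,k_r\in\ZZ^d\setminus\{0\}$, for some $r$, such that the following family is elliptic: the $j$-th row of $G_n$ is $\nabla F_0(k_j)$ if $n=k_j$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For a single row, consider $\sigma(\xi)u/\dist(\xi,\ZZ^d)$ with $|u|=1$. It extends continuously to the compact space in which the origin of $\RR^d/\ZZ^d$ is replaced by the sphere of directions $\zeta$. Its value there is $2\pi i\sum_n(n\cdot\zeta)G_nu$. By compactness it suffices to show that the available rows have no common zero on this space. That is, we must exclude that
\begin{equation}\label{eq:zero}
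\sum_nc(n)\,G_nu=0\quad\text{for every available row},
\end{equation}
where $u\ne0$ and either $c(n)=e^{2\pi in\cdot\xi}-1$ with $\xi\notin\ZZ^d$, or $c(n)=n\cdot\zeta$ with $\zeta\ne0$. In both cases $\{n:c(n)=0\}$ is a proper subgroup of $\ZZ^d$.

(i) The available rows correspond to scalar test functions $\phi$. We have $\sum_nc(n)\one_{\Omega_0}(x-n)=c(N(x))$. So \eqref{eq:zero} says that $\partial_u(c\circ N)=0$ as a distribution.

It follows that $c\circ N$ is invariant along some real direction. This is clear if $c$ is real, or if $u$ is a complex multiple of a real vector. In the remaining case, the mollifications of $c\circ N$ are bounded and holomorphic on the planes parallel to $\operatorname{Re}u$ and $\operatorname{Im}u$, hence constant on them. The level set $\{c\circ N=0\}=\Omega_0+\{c=0\}$ is thus invariant along a line. This contradicts Lemma \ref{lm:slide}.

(ii) Now \eqref{eq:zero} says that $c(k)\,u\cdot\nabla F_0(k)=0$ for all $k\in\ZZ^d$. Choose $t\notin\ZZ^d$ such that $k\cdot t\in\ZZ$ whenever $c(k)=0$, namely $t=\xi$ or a small multiple of $\zeta$. The $\ZZ^d$-periodic function $u\cdot(x-N(x))$ has Fourier coefficients
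$$\int_{\Omega_0}(u\cdot x)\,e^{-2\pi ik\cdot x}\,dx=\frac{i}{2\pi}\,u\cdot\nabla F_0(k).$$
It is therefore invariant under translation by $t$, which means that
$$u\cdot\bigl(N(x+t)-N(x)\bigr)=u\cdot t\quad\text{a.e.}$$
In particular $u\cdot t=u\cdot\ell$ for some $\ell\in\ZZ^d$. Then $u\cdot N$ is invariant under translation by $t-\ell\notin\ZZ^d$. So is its zero set $\Omega_0+\{n:u\cdot n=0\}$, which again contradicts Lemma \ref{lm:slide}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:stable}]
Fix the two elliptic families of Lemma \ref{lm:elliptic}. Constants $C$ depend only on these families, on $\phi$ and on $\Omega_0$. We choose $\delta$ small, and then $\rho=\rho(\Omega,\Omega_0)$ small.

Let $A=\{a_n\}$ be a spectrum or a tiling set of $\Omega$, labelled as in Lemma \ref{lm:label}. Fix $e\in\{e_1,\dots,e_d\}$ and put $w_m=a_{m+e}-a_m$. This sequence is bounded, and
\begin{equation}\label{eq:diff}
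a_{m+e+n}-a_{m+e}=(a_{m+n}-a_m)+(w_{m+n}-w_m).
\end{equation}
It suffices to show that $w$ is constant for each $e$, since then $n\mapsto a_n$ is affine.

\smallskip\noindent\emph{Case 1: $A$ is a spectrum.}
The function $F=\ft{\one_\Omega}$ is $C^1$, and $\|\nabla F-\nabla F_0\|_\infty\le2\pi\rho$. For $k=k_j$, orthogonality gives $F(a_{m+k}-a_m)=0$ for all $m$. Subtracting the equations at $m+e$ and at $m$, and using \eqref{eq:diff}, we get
$$\Bigl(\int_0^1\nabla F\bigl(a_{m+k}-a_m+s(w_{m+k}-w_m)\bigr)\,ds\Bigr)\cdot(w_{m+k}-w_m)=0 .$$
The argument of $\nabla F$ is within $C\delta$ of $k$. So $w$ solves \eqref{eq:system} for the family of Lemma \ref{lm:elliptic}(ii), with $|E_{m,n}|\le C(\delta+\rho)$ and with $E_{m,n}=0$ unless $n\in\{k_1,\dots,k_r\}$. Thus \eqref{eq:small} holds, and $w$ is constant.

\smallskip\noindent\emph{Case 2: $A$ is a tiling set.}
Put $g=\one_\Omega*\phi$. Then $\sum_ng(x-a_n)=\int\phi$ for all $x$, with absolute convergence. Taking $x=a_{m+e}$ and $x=a_m$ and subtracting, we get
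$$\sum_nH_{m,n}(w_{m+n}-w_m)=0,$$
where
$$H_{m,n}=\int_0^1Dg\bigl(a_m-a_{m+n}-s(w_{m+n}-w_m)\bigr)\,ds .$$
Split $H=H^0+H^1$ according to $\one_\Omega=\one_{\Omega_0}+(\one_\Omega-\one_{\Omega_0})$, and let $G_n$ be as in Lemma \ref{lm:elliptic}(i). Since $\Omega_0$ is bounded, $H^0_{m,n}-G_n$ vanishes for $|n|>C$ and has norm at most $C\delta$. So it satisfies \eqref{eq:small} with constant $C\delta$.

The other part may have unbounded range. We have
$$|H^1_{m,n}|\le C\int_{\Omega\triangle\Omega_0}\one_{\{n\in I(m,y)\}}\,dy,\qquad I(m,y)=\{n:|a_{m+n}-a_m+y|\le C\},$$
and $|I(m,y)|\le C$. Fix $y$ and a finitely supported $v$, and put $J=1+\lfloor|y|\rfloor$. Each point $x_j=a_m-jy/J$, $0\le j\le J$, is within $2\sqrt d$ of a point of $A$. The labels of consecutive such points are a bounded distance apart. Hence, for $n\in I(m,y)$,
$$|v_{m+n}-v_m|\le C\sum_{j=0}^JQ(x_j),\qquad Q(x)=\sum_{k:\,|a_k-x|\le C}|\nabla v_k| .$$
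As $A$ is uniformly separated, $\|Q(a_m+z)\|_{\ell^p(m)}\le C\|\nabla v\|_p$ for each fixed $z\in\RR^d$. Minkowski's integral inequality now gives
$$\Bigl\|\sum_n|H^1_{m,n}|\,|v_{m+n}-v_m|\Bigr\|_{\ell^p(m)}\le C\int_{\Omega\triangle\Omega_0}(1+|y|)\,dy\ \|\nabla v\|_p=C\rho\,\|\nabla v\|_p .$$
So $E=H-G$ satisfies \eqref{eq:small}, and $w$ is constant by Lemma \ref{lm:liouville}.
\end{proof}

\section{Sets near a convex body}\label{sec:convex}

To apply Theorem \ref{main:stable} we have to recognize rigid sets. We begin with a general lemma that treats tiling sets and spectra together.

\subsection{The set of relative positions}

Let $\Omega$ be bounded and open, with boundary of measure zero. For a tiling set $A$ and for a spectrum $\Lambda$ of $\Omega$ put, respectively,
$$\Sigma=\overline{A-A}\qquad\text{and}\qquad\Sigma=\supp\kappa,\quad\kappa(x)=\sum_{\lambda\in\Lambda}e^{2\pi i\lambda\cdot x}.$$
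Here $\kappa$ is a tempered distribution. In both cases $\Sigma$ is closed and symmetric. Part (i) below is well known \cite{K04}. Part (ii) is related to the weak tiling theorem of \cite{LM}, but it keeps track of a second point $s$.

\begin{lemma}\label{lm:sigma}
\leavevmode
\begin{enumerate}
\item $\Sigma\cap(\Omega-\Omega)=\{0\}$.
\item For all $s\in\Sigma$ and $t\in\RR^d$ there is $z\in t-\overline\Omega$ with $z\in\Sigma$ and $s-z\in\Sigma$.
\item If $\Sigma$ lies in a lattice $\cL$, then $A$ lies in a coset of $\cL$; respectively, $\Lambda+\cL^*=\Lambda$.
\item If $\Omega$ tiles with a lattice $L$ and $\Sigma+L=\Sigma$, then $A$ is a translate of $L$; respectively, $\Lambda$ is a translate of $L^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a tiling set, (i) and (iii) are clear. For (ii), let $s=a-a'$. Choose $a''\in A$ with $a'+t\in\overline\Omega+a''$, and take $z=a''-a'$. A general $s\in\Sigma$ follows by compactness.

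Now let $\Lambda$ be a spectrum. It is also a spectrum of each translate of $\Omega$ and of $-\Omega$. For $f\in C_c^\infty(\RR^d)$ we have $\kappa*f(x)=\sum_\lambda\ft f(\lambda)e^{2\pi i\lambda\cdot x}$. If $f$ is supported in $\Omega$, this equals $|\Omega|f$ on $\Omega$. So $\kappa=|\Omega|\delta_0$ on $\Omega-\Omega$, which gives (i).

For (ii), choose test functions $f$ and $g$, supported within $\epsilon$ of $0$ and of $s$, such that $\langle\kappa*f,g\rangle\ne0$. By orthogonality,
$$\int_{t-\Omega}(\kappa*f)\,\overline{(\kappa*g)}=|\Omega|\sum_\lambda\ft f(\lambda)\overline{\ft g(\lambda)}=|\Omega|\,\langle\kappa*f,g\rangle\ne0 .$$
So some point of $t-\Omega$ is within $\epsilon$ of both $\Sigma$ and $\Sigma+s$. Let $\epsilon\to0$.

For (iii), Parseval's identity gives $|\langle\kappa*f,g\rangle|\le|\Omega|\,\|f\|_2\|g\|_2$ whenever each of $f,g$ is supported in a translate of $\Omega$. Hence $\kappa$, being supported on $\cL$, contains no derivatives of point masses. It is then unchanged on multiplication by $e^{2\pi ik\cdot x}$ for $k\in\cL^*$. This means that $\Lambda+\cL^*=\Lambda$.

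Finally, in (iv) we have $(\Omega-\Omega)+L=\RR^d$, so (i) gives $\Sigma=L$. By (iii), $A$ is contained in a translate of $L$, or $\Lambda$ contains a translate of $L^*$. No tiling set or spectrum properly contains another, so equality holds.
\end{proof}

\subsection{Rigid parallelohedra}

For convex bodies in dimensions two and three, uniqueness of the spectrum is known by other methods; see \cite[Section 16]{GL17}. The following argument works in every dimension.

\begin{theorem}\label{thm:rigid}
A parallelohedron $K$ as in Theorem \ref{main:convex}(ii) is rigid.
\end{theorem}

\begin{proof}
Assume $K=-K$. Let $\Sigma$ come from a tiling set or a spectrum of $\Int K$, so that $\Sigma\cap\Int(2K)=\{0\}$. We use the following elementary fact: if $x$ is in the relative interior of a facet $F$ and $y\in K$, then $x+y\in\Int(2K)$ unless $y\in F$.

\smallskip\noindent\emph{Step 1.} For every facet $F$, every $x\in F$ and every $s\in\Sigma$,
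\begin{equation}\label{eq:facet}
\text{there is }y\in F\text{ with }x+y\in\Sigma\text{ and }s-x-y\in\Sigma .
\end{equation}
By compactness we may assume $x\in\relint F$. Apply Lemma \ref{lm:sigma}(ii) with $t=(1+\epsilon)x$. Since $0\notin t-K$, the resulting point $z$ is non-zero, and so it lies outside $\Int(2K)$. As $\epsilon\to0$, a subsequence of these points converges to $x+y\notin\Int(2K)$ with $y\in K$. Hence $y\in F$.

\smallskip\noindent\emph{Step 2.} Let $F$ be a facet that lies in no $4$-belt, with facet vector $a$. We claim that
$$\Sigma\cap\relint(2F)\subset\{a\}.$$
Suppose that $s\ne a$ lies in this intersection. As $F$ is symmetric about $a/2$, we have $s-\relint F=\relint F+(s-a)$. This convex set meets $F$ and is not contained in it, so it meets the relative boundary of $F$. Thus $s=x+y$, where $y\in\relint F$ and $x$ lies in a $(d-2)$-face $F\cap F'$, with $F'$ another facet.

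By \eqref{eq:facet} applied to $F'$ and $x$, there is $y'\in F'$ with $y-y'\in\Sigma$. The projection of $K$ along $F\cap F'$ is a hexagon, in which $F$ and $F'$ become adjacent sides. So $F'$ is disjoint from $-F$, and hence $-y'\notin F$. It follows that $y-y'\in\Int(2K)$, and therefore $y=y'$. This is impossible, because $\relint F$ does not meet $F'$.

\smallskip\noindent\emph{Step 3.} Let $F$ and $a$ be as in Step 2, and let $s\in\Sigma$. Apply \eqref{eq:facet} with $x=a/2$. The point $x+y$ lies in $\relint(2F)$, so it equals $a$, and we get $s-a\in\Sigma$. As $\Sigma$ is symmetric, $\Sigma+a=\Sigma$. These vectors $a$ generate the lattice of $K$, and Lemma \ref{lm:sigma}(iv) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:convex}]
In case (i), $K$ is not spectral either, by \cite{LM}. By Lemma \ref{lm:limit}, no set near $K$ has a tiling set or a spectrum. In case (ii), combine Theorems \ref{thm:rigid} and \ref{main:stable}.
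\end{proof}

\section{Sets near a lattice tile}\label{sec:generic}

Forcing the relative positions of tiles by matching holes and keys is a standard device; see, for instance, \cite{GT,OAI}. Lemma \ref{lm:sigma} lets us use it for spectra too.

\begin{lemma}\label{lm:key}
Let $\Omega$ and $\Sigma$ be as in Lemma \ref{lm:sigma}, and assume that $\Omega$ has finitely many components. Let $S$ be an open box with $S\cap\Omega=\emptyset$ and $\partial S\subset\overline\Omega$. Suppose that the only components of $\Omega$ having a translate inside $S$ are the boxes $S+b$, $b\in B$. Then for each $s\in\Sigma$ there is $b\in B$ with $s+b\in\Sigma$. In particular, if $B=\{b\}$ then $\Sigma+b=\Sigma$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lm:sigma}(ii) with $t$ the center of $S$. Then $t\in\overline W+z$ for some component $W$ of $\Omega$. Since $t\notin\overline\Omega$, we have $z\ne0$. By Lemma \ref{lm:sigma}(i), the open set $W+z$ misses $\Omega$, and hence it misses $\partial S$. It is connected and meets $S$, so it lies inside $S$. Therefore $W=S+b$ and $z=-b$ for some $b\in B$. The last assertion follows from the symmetry of $\Sigma$.
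\end{proof}

Call a family of axis-parallel boxes \emph{incomparable} if none of them has a translate inside another. Since $d\ge2$, there are such families of any finite size and of arbitrarily small diameter: let the first side lengths increase and the second ones decrease.

\begin{proof}[Proof of Theorem \ref{main:generic}]
Let $\mathcal U$ be the interior of the family of sets of lattice type. By Theorem \ref{main:stable}, it suffices to approximate a given lattice tile $\Omega\in\cM$ by rigid sets.

We may assume that the lattice is $\ZZ^d$. Then $\Omega=\{x+\nu(x):x\in[0,1)^d\}$ for an integrable function $\nu$ with values in $\ZZ^d$. Replace $\nu$ by $0$ where it is large. Then change it on a set of small measure, keeping its bound, so that it is constant on the cubes of a fine grid. This approximates $\Omega$ by a finite disjoint union $\Omega'$ of open cubes that tiles with $\ZZ^d$.

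Inside one of these cubes choose tiny incomparable open boxes $S_1,\dots,S_d$ with disjoint closures, and put
$$\Omega''=\Bigl(\Omega'\setminus\bigcup_i\overline{S_i}\Bigr)\cup\bigcup_i(S_i+e_i).$$
This set is close to $\Omega'$ and still tiles with $\ZZ^d$. By Lemma \ref{lm:key}, for each of its tiling sets and spectra we have $\Sigma+e_i=\Sigma$ for all $i$. So $\Omega''$ is rigid, by Lemma \ref{lm:sigma}(iv).
\end{proof}

\section{Counterexamples near products}\label{sec:product}

The columns of a product tiling slide independently, and a small perturbation can impose tiling equations on their heights. Using several sets as fibers of a single set goes back to \cite{KM,FMM}.

A \emph{complement} of a finite subset $B$ of an abelian group $G$ is a set $E$ with $B\oplus E=G$. A \emph{spectrum} of $B$ is a set of characters of $G$ that restricts to an orthogonal basis of $\CC^B$.

\begin{theorem}\label{thm:transplant}
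Let $K=P_1+P_2$ be a product. Let $G$ be an abelian group, and $H$ a finite cyclic subgroup such that $G/H$ can be generated by $\dim P_1$ elements. Let $\cB$ be a finite family of subsets of $G$ of size $|H|$, with $H\in\cB$. Then arbitrarily near $K$ there is a finite union of polytopes $\Omega$ such that:
\begin{enumerate}
\item $\Omega$ is a tile if and only if the members of $\cB$ have a common complement;
\item $\Omega$ has a periodic tiling set if and only if they have a common complement that is invariant under a subgroup of finite index;
\item $\Omega$ is spectral if and only if they have a common spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $P_i=-P_i$, and let $L_i$ be the lattice of $P_i$ in its span $V_i$. Choose a lattice $\cL_2\supset L_2$ in $V_2$ with $\cL_2/L_2\cong H$, and put $\cL=L_1\oplus\cL_2$. The map $\cL_2\to H$ extends to a surjective homomorphism $\pi\colon\cL\to G$. Its kernel $\Pi$ satisfies $\Pi\cap\cL_2=L_2$.

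The \emph{fibers} of a set $X\subset\RR^d$ are the sets $X_x=\{\ell\in\cL:x+\ell\in X\}$. Almost every fiber of $K$ is a translate of a set of representatives for $\cL_2/L_2$. So $\pi$ maps it bijectively onto a coset of $H$.

\smallskip\noindent\emph{The construction.}
Choose a small ball $U\subset K$ whose $\cL$-translates are disjoint and miss $\partial K$. On $U$ the fiber of $K$ is a fixed set $C$ with $0\in C\subset\cL_2$. Let $D_1,\dots,D_q$ be the following subsets of $\cL$:
\begin{enumerate}
\item[(1)] $(C\setminus\{0\})\cup\{b\}$, where $b$ runs over a finite set of non-zero generators of $\Pi$;
\item[(2)] $C+\ell$, where $\ell$ runs over a basis of $L_1$ and its negatives;
\item[(3)] one lift of each member of $\cB$.
\end{enumerate}
Take incomparable open boxes $S_1,\dots,S_q$ with disjoint closures in $U$, and put
$$\Omega=\Bigl(\Int K\setminus\bigcup_i\bigl(\overline{S_i}+(C\setminus D_i)\bigr)\Bigr)\cup\bigcup_i\bigl(S_i+(D_i\setminus C)\bigr).$$
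The fiber of $\Omega$ over $S_i$ is $D_i$, and off the sets $\overline{S_i}+\cL$ the fibers are those of $K$. The components of $\Omega$ are one large body and the boxes in the last union.

As the boxes shrink, $\rho(\Omega,K)\to0$. Since $|K\cap(K+s)|\ge2^{-d}|K|$ for $s\in K$, we may also assume that $K\subset\Omega-\Omega$.

\smallskip\noindent\emph{Reduction to the lattice $\cL$.}
Let $\Sigma$ come from a tiling set or a spectrum of $\Omega$. Lemma \ref{lm:key}, applied to the boxes of type (1), gives $\Sigma+\Pi=\Sigma$. Applied to those of type (2), it shows that for each $s\in\Sigma$ and each listed $\ell$ the set $\Sigma$ meets $s+\ell+C$.

Starting from any $s\in\Sigma$, moves of the second kind bring its $V_1$-component into $P_1$. Adding an element of $L_2\subset\Pi$ then brings its $V_2$-component into $P_2$. The resulting point lies in $\Sigma\cap K=\{0\}$ and is congruent to $s$ modulo $\cL$. Hence $\Sigma\subset\cL$.

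\smallskip\noindent\emph{Tilings.}
By Lemma \ref{lm:sigma}(iii), it is enough to consider sets $A\subset\cL$. Such a set is a tiling set of $\Omega$ exactly when it is a complement in $\cL$ of almost every fiber. Comparing $C$ with the fibers of type (1) shows that then $A+\Pi=A$. For a $\Pi$-invariant set $A$, the condition says precisely that $\pi(A)$ is a common complement of the members of $\cB$. This proves (i). It also proves (ii), because every period of a non-empty subset of $\cL$ lies in $\cL$.

\smallskip\noindent\emph{Spectra.}
By Lemma \ref{lm:sigma}(iii), a spectrum has the form $M+\cL^*$, where $M$ is a finite set of characters of $\cL$. For distinct $\lambda,\lambda'\in M$, the exponentials with frequencies in $\lambda+\cL^*$ are orthogonal to those with frequencies in $\lambda'+\cL^*$ exactly when all Fourier coefficients of the periodic function
$$x\longmapsto\sum_{\ell\in\Omega_x}e^{2\pi i(\lambda-\lambda')\cdot(x+\ell)}$$
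vanish. Almost every fiber has $|H|$ points. Decomposing $L^2(\Omega)$ along the fibers, we see that $M+\cL^*$ is a spectrum of $\Omega$ if and only if $M$ is a spectrum of almost every fiber.

In that case the square matrices $(e^{2\pi i\lambda\cdot\ell})_{\lambda,\ell}$ for $C$ and for $(C\setminus\{0\})\cup\{b\}$ both have orthogonal columns, and they share all columns but one. The two remaining columns are therefore proportional, so $e^{2\pi i\lambda\cdot b}$ does not depend on $\lambda\in M$. After a translation, $M$ thus consists of characters of $G$. For such $M$ the condition says precisely that $M$ is a common spectrum of the members of $\cB$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:product}]
We use three known systems.

Zhang \cite[Lemma 3.2 and Proposition 3.3]{Z} proved that the following $12$-point subsets of $G=\ZZ_{12}^2$ have a common complement but no common spectrum:
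$$H=\langle(1,0)\rangle,\qquad\langle(1,-1)\rangle,\qquad\langle(4,4),(0,6)\rangle+\{(0,0),(3,0)\}.$$
He also proved \cite[Lemma 4.2 and Proposition 4.3]{Z} that the sets
$$H=\langle(0,1)\rangle,\qquad\langle(1,1)\rangle,\qquad\langle(4,2)\rangle+\{(0,0),(1,2)\}$$
have a common spectrum but no common complement. In both cases $H$ and $G/H$ are cyclic. So Theorem \ref{thm:transplant} gives (i) and (ii).

In \cite[Sections 3--5]{OAI}, a finite cyclic group $V$ is constructed together with finitely many finite subsets of $G=\ZZ^2\times V$, one of which is a subgroup $H$ of $V$. These sets have a common complement, but none that is invariant under a subgroup of finite index. Having a common complement, they all have size $|H|$. Since $G/H$ is generated by three elements, Theorem \ref{thm:transplant} gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
Statement (i) implies (ii) and (iii). The bodies excluded in (iv) are products, so by Theorem \ref{main:product} each of (ii) and (iii) implies (iv).

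Assume (iv). We check that Theorem \ref{main:convex} applies, and may suppose that $K$ is a tile. By Fedorov's classification, $K$ is a hexagon, or has the type of the rhombic dodecahedron, the truncated octahedron or the elongated dodecahedron. The first three have no $4$-belts.

The last has a single $4$-belt, formed by its hexagonal facets. Each hexagonal facet also lies in a $6$-belt that contains two pairs of quadrilateral facets. The three facet vectors of a $6$-belt, suitably signed, sum to zero. So the facet vectors of the quadrilateral facets generate the lattice.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

\subsection{The remaining convex bodies}
For $d\ge4$ we have not settled the parallelohedra that are not products and do not satisfy Theorem \ref{main:convex}(ii). By Theorem \ref{main:stable}, a positive answer to the following question about convex sets would extend Corollary \ref{cor:low} to all dimensions, with the products as the only exceptions.

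\begin{question}
Is every parallelohedron that is not a product rigid?
\end{question}

\subsection{Aperiodicity near low-dimensional products}
Theorem \ref{main:product}(iii) requires a factor of dimension at least three. In particular, it says nothing about prisms in $\RR^3$.

\begin{question}
Does Conjecture \ref{ptc} hold near the square, or near the three-dimensional cube?
\end{question}

\subsection{Perturbations with heavy tails}
The weight $1+|x|$ enters the proof of Theorem \ref{main:stable} twice. It makes $\ft{\one_\Omega}$ close to $\ft{\one_{\Omega_0}}$ in $C^1$, and it controls the long-range part of the tiling equation.

\begin{question}
Does Theorem \ref{main:stable} remain true with $|\Omega\triangle\Omega_0|$ in place of $\rho(\Omega,\Omega_0)$?
\end{question}

\end{document}
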